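# Bin packing with bipartite conflict graphs: reaching the ratio 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bin packing when some pairs of items may not share a bin and the graph of these conflicts is bipartite. The best known approximation ratio is 5/3, while the lower bound inherited from ordinary bin packing is 3/2. We give a deterministic 3/2-approximation algorithm running in quasi-polynomial time. This ratio is optimal among quasi-polynomial algorithms unless NP has such algorithms. The same ratio is attained in polynomial time whenever the optimum is not exactly three, and in pseudo-polynomial time on all instances. We also improve the asymptotic ratio achievable in polynomial time from 1.391 to $4/3+\varepsilon$. The main step recovers a hidden optimal packing into three bins by matrix multiplicative weights.

## 1 Introduction

Packing items into few bins is one of the oldest topics in approximation algorithms. In many applications, certain pairs of items must also be kept apart. These pairs form the edges of a *conflict graph*, and every bin has to be an independent set. The problem then contains both bin packing and graph coloring, so it is usually studied on graphs that are easy to color.

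Bipartite graphs are the most basic such class. They arise, for instance, when foodstuffs and chemicals are shipped together and only certain pairs of one foodstuff and one chemical are incompatible. The two kinds of goods can always be packed separately. The difficulty is to decide when they should share a bin.

### 1.1 Problem definition

> **Bin Packing with Bipartite Conflicts**
>
> **Input:** A bipartite graph with sides $X,Y$ on $n$ items, and rational sizes $s:X\cup Y\to[0,1]$.
>
> **Task:** Partition the items into the fewest independent sets of total size at most $1$.

We write OPT for the optimum. Already without conflicts, deciding whether two bins suffice is the NP-complete Partition problem.

**Observation 1.** *No ratio below $3/2$ is achievable in polynomial time unless P = NP, or in quasi-polynomial time unless every problem in NP has a quasi-polynomial algorithm.*

### 1.2 Goal and contributions

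Our goal is to determine whether bipartite conflicts raise this threshold. For quasi-polynomial algorithms they do not.

**Theorem 2.** *A packing into at most $\lfloor 3\,\mathrm{OPT}/2\rfloor$ bins can be computed deterministically*

1. *in time $n^{(\log n)^{O(1)}}$, up to a factor polynomial in the input length;*
2. *in polynomial time if $\mathrm{OPT}\neq3$;*
3. *in time polynomial in $n$ and $N$ if all sizes are multiples of $1/N$.*

**Theorem 3.** *For every fixed $\varepsilon>0$, a packing into at most $(4/3+\varepsilon)\mathrm{OPT}+O_\varepsilon(1)$ bins can be computed deterministically in polynomial time.*

We do not obtain polynomial time when $\mathrm{OPT}=3$ and the sizes are given in binary. Theorem 2 does show that no ratio above $3/2$ is NP-hard, unless NP has quasi-polynomial algorithms.

To see why three bins are special, suppose that $X$ fills three bins exactly and $Y$ has negligible size. We may use four bins. Giving one of them to $Y$ leaves an NP-hard partitioning problem on $X$. If a few items of $X$ join $Y$, their neighbors must move to the other bins, and this requires information about the unknown optimum. We show that either a few items can be moved in this way, or the optimal bins of almost all items can be decoded from a short guess.

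Section 2 collects general tools, Section 3 gives the polynomial-time algorithms, and Section 4 treats three bins.

### 1.3 Overview of related work

Jansen and Öhring [13] gave a 2-approximation for bipartite conflict graphs, and Epstein and Levin [7] improved the ratio to 7/4. The ratio 5/3 was obtained independently by Huang et al. [11] and by Doron-Arad and Shachnai [6]. The latter also gave an asymptotic 1.391-approximation and proved that there is no asymptotic approximation scheme unless P = NP. Such a scheme does exist for graphs of bounded degeneracy [12].

We use several known techniques. Dynamic programming over rounded load vectors goes back to Horowitz and Sahni [10]. Chiarelli et al. [5] used such dynamic programs for allocation with conflict graphs. For biconvex bipartite graphs they first guess a few items of each bundle and exclude their neighbors, as we do in Lemma 6. The proof of Theorem 3 combines linear grouping [8], the rounding of [9], and the analysis of residual instances from [3]. Filling up the bins of items larger than $1/2$ is also the approach of [6].

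Lemma 14 adapts the mistake bound for matrix multiplicative weights [1, 2]. Its use here is related to the lower bound for two-query locally decodable codes [15] and to the covering nets of [4]. Lemma 15 uses ball growing [16]. A different learning argument was recently applied to 3-coloring graphs of diameter two [17].

### 1.4 Definitions and notation

We write $s(S)$ for the total size of a set $S$, and $N(v)$ for the neighborhood of $v$. We assume that $n$ exceeds a suitable constant. We also assume that all sizes are positive. Indeed, if $N$ is a common denominator, replacing $s(v)$ by $(s(v)+\frac1{2Nn})/(1+\frac1{2N})$ does not change which sets fit into a bin.

To *guess* an object means to try all possibilities and keep the best feasible output. The analysis follows the correct guess. Running times omit factors polynomial in the input length.

If no two of $r\ge2$ bins can be merged, their total size exceeds $r/2$. Hence, by repeated merging, an independent set of size at most $3/2$ can be packed into two bins, and one of size at most $2$ into three.

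## 2 General tools

**Lemma 4.** *Let $m$ be fixed and $\theta\in(0,1]$. Suppose that each item has a list of allowed bins among $m$ bins with capacities $c_1,\dots,c_m$. Suppose also that some feasible assignment has load at most $c_i/(1+\theta)$ in every bin $i$, with at most one exception. Then a feasible assignment can be found in time polynomial in $n$ and $1/\theta$.*

*Proof.* Guess the exceptional bin. For each other bin $i$ with $c_i>0$, round the sizes up to multiples of $\theta c_i/(2n)$. The promised assignment remains feasible. Process the items in turn, and store for each vector of rounded loads the least possible load of the exceptional bin. There are $O(n/\theta)^{m-1}$ such vectors. ∎

Put $\eta=n^{-4}$, and let $C$ be a constant.

**Definition 5.** A packing is *simple* if at most $C$ items of each bin are designated *special*, and the remaining, *ordinary* items of the bin belong to one side. A bin is *loose* if its free space is at least $\eta$ times the total size of its ordinary items. A simple packing is *tame* if, for each side, at most one bin with ordinary items from that side is not loose.

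In particular, a bin is loose if its free space is at least $\eta$, or at least the size of each of its ordinary items.

**Lemma 6.** *For fixed $m$ and $C$, if a tame packing into $m$ bins exists, then a packing into $m$ bins can be found in polynomial time.*

*Proof.* Guess the special items of each bin and the side of its ordinary items. Allow every other item in those bins of its side that contain no special neighbor of it. Apply Lemma 4 to each side, with the residual capacities and $\theta=\eta$. ∎

**Lemma 7.** *Let $\sigma\le\beta$, and let $V$ be a set of items with $s(V)>h$ whose items larger than $\beta$ have total size at most $h$. Suppose that $F\subseteq V$ consists of items of size at most $\sigma$ and that $s(F)\ge\beta$. Then we can find $B\subseteq V$ with $h-\sigma<s(B)\le h$ in polynomial time.*

*Proof.* Take all items larger than $\beta$. Scan the other items outside $F$, and then those in $F$, adding each item that keeps the total at most $h$. Some item is rejected. If it lies outside $F$, the total exceeds $h-\beta$ at that moment, so an item of $F$ is rejected later. A rejection in $F$ implies the claim. ∎

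## 3 Polynomial-time algorithms

Throughout this section $k=\mathrm{OPT}$.

### 3.1 Many bins

We first describe the cost of packing subsets of one side by a constant number of linear functions.

**Lemma 8.** *Fix $\varepsilon\in(0,1/2]$ and $Z\in\{X,Y\}$. In polynomial time we can compute $O_\varepsilon(1)$ functions $\varphi:Z\to[0,1]$ with the following properties.*

1. *If $s(S)\le1$ then $\varphi(S)\le1$, and if $s(S)\le1/2$ then $\varphi(S)\le1/2$.*
2. *Every $S\subseteq Z$ can be packed in polynomial time into $(1+2\varepsilon)\max_\varphi\varphi(S)+\varepsilon k+O_\varepsilon(1)$ bins.*

*Proof.* Let $t\le k/\varepsilon$ be the number of items of $Z$ larger than $\varepsilon$. Sort them by nonincreasing size and split them into at most $\varepsilon^{-2}$ consecutive groups of $g=\lceil\varepsilon^2t\rceil$ items, the last possibly smaller. The *rounded size* of an item is the least size in its group.

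Consider the polytope of nonnegative group weights under which every multiset of rounded size at most $1$ has weight at most $1$. Our functions are its $O_\varepsilon(1)$ vertices, extended by zero to the other items, together with $s$. Property 1 holds, since a set of size at most $1/2$ fits twice into a bin.

For property 2, number the items of $S$ within each group. For each number, give the item from the earliest group its own bin. This uses at most $g\le\varepsilon k+1$ bins. Every other numbered item can take the place of the rounded preceding item with the same number.

By duality, rounding up a basic optimal solution of the configuration linear program packs the rounded items into $\max_\varphi\varphi(S)+\varepsilon^{-2}$ bins. Add the items of size at most $\varepsilon$ by First Fit. If this opens a bin, at most $s(S)/(1-\varepsilon)+1\le(1+2\varepsilon)s(S)+1$ bins are used in total. ∎

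Call an item *big* if it is larger than $1/2$. Consider the linear program that fractionally covers all items at minimum cost by the following columns.

- A *pure* column is a subset of one side of size at most $1$. It costs $1$.
- A *mixed* column $(b,S)$ consists of a big item $b$ and a set $S$ of non-neighbors of $b$ from the other side, with $s(b)+s(S)\le1$. It costs $5/4$.

**Lemma 9.** *The value of this linear program is at most $4k/3+O(1)$.*

*Proof.* Split each optimal bin by sides into $H$ and $L$, with $s(H)\ge s(L)$. We cover at cost $8$ any six bins that have $H$ on the same side and fall under the same case below. Only $O(1)$ bins are left over.

*Case 1: $s(L)\le1/3$.* Use six columns for the sets $H$ and two for the sets $L$.

*Case 2: $s(L)>1/3$ and $H$ has no big item.* Since $s(H)<2/3$, the set $H$ splits into parts of size at most $1/3$ and at most $1/2$. This is clear if $s(H)\le1/2$ or some item exceeds $1/3$. Otherwise $H$ has a subset of size in $[1/6,1/3]$. The two kinds of parts take two and three columns, and the sets $L$ take three.

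*Case 3: $s(L)>1/3$ and $H$ contains a big item $b$.* Here $s(H-b)<1/6$. For four of the bins use the mixed column $(b,L)$, at total cost $5$. Each of the two other sets $H$ shares a pure column with two of the four sets $H-b$. One more column takes the two remaining sets $L$. ∎

*Proof of Theorem 3.* The separation problem of the dual consists of $O(n)$ knapsack problems. The ellipsoid method with approximate separation, as in [14], therefore gives a solution $z$ of polynomial support within a factor $1+\varepsilon$ of the optimum. We may assume that the mixed columns of each big item have total value at most $1$, since any excess of $(b,S)$ can be transferred to the pure column $S$.

Independently, each big item $b$ chooses the column $(b,S)$ with probability $z_{(b,S)}$, and no column with the remaining probability. Each chosen column becomes a bin, with repeated items kept only once. Let $R$ be the set of unpacked items.

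Let $a_v$ be the minimum of $1$ and the total value of the mixed columns containing $v$. Pure columns cover $v$ to extent at least $1-a_v$. A big item lies in $R$ with probability $1-a_v$. Any other item does so with probability at most $e^{-a_v}\le1-a_v+a_v/e$.

For a side $Z$, let $P_Z$ be the total value of its pure columns, and $M_Z$ that of the mixed columns whose big item is on the other side. Property 1 of Lemma 8 gives
$$\mathbb E\,\varphi(R\cap Z)\le P_Z+M_Z/(2e)\le P_Z+M_Z/4 .$$
The expected number of chosen columns is $M_X+M_Y$.

Consider this number and all the quantities $\varphi(R\cap Z)$. Each depends on at most $k$ independent choices and changes by at most $2$ when one choice changes. By the Efron–Stein inequality, each has variance $O(k)$.

The probability that two given items lie in $R$ is a product over the big items. Thus the conditional expectation of the sum of the squared deviations can be computed in polynomial time. Fixing the choices one at a time, we make every deviation $O_\varepsilon(\sqrt k)$.

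Finally, pack $R\cap X$ and $R\cap Y$ by Lemma 8. The total number of bins is at most $(1+2\varepsilon)\,\mathrm{cost}(z)+O(\varepsilon k)+O_\varepsilon(1)$. Apply Lemma 9 and rescale $\varepsilon$. ∎

### 3.2 A constant number of bins other than three

**Lemma 10.** *If $k=2$, a packing into three bins can be found in polynomial time.*

*Proof.* Both color classes of every connected component have size at most $1$. Build two independent sets by adding the components in turn, putting the larger class into the currently smaller set. The sizes of the two sets always differ by at most $1$. In the end one has size at most $1$, and the other has size at most $3/2$ and fits into two bins. ∎

**Lemma 11.** *If $k\ge4$, there is a tame packing into $\lfloor3k/2\rfloor$ bins, with $C=16k^2$.*

*Proof.* Call an item *small* if its size is at most $\delta=1/(16k^2)$, and *large* otherwise. The large items will be the special ones.

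We claim that any $r\le4$ bins can be repacked simply into $r+1$ bins, leaving out small items of total size at most $5\delta$. If the small items of one side have total size at most $1$, move them to a new bin. Otherwise, let $Z$ be the items of either side in these bins. Then $s(Z)<3$, and the large items of $Z$ have total size less than $s(Z)-1$. They fit into one bin if $s(Z)\le2$, and into three bins otherwise. Pack them into $\lceil s(Z)\rceil$ bins and add small items greedily. At most $\lceil s(Z)\rceil\delta$ remains. The two ceilings sum to at most $r+1$, which proves the claim.

Next we obtain one *reserve* bin for each side. It contains only items of that side and has free space at least $1/(2k)$. Split each optimal bin by sides into two parts.

- Suppose that every bin has a part of size at most $1/(2k)$. Move these parts to two new bins, one per side, which serve as reserves. This uses $k+2$ bins.
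- Otherwise, some bin has two parts larger than $1/(2k)$. Make them the reserves, and apply the claim to the other bins in groups of at most four. This uses $k+1+\lceil(k-1)/4\rceil$ bins.

Both counts are at most $\lfloor3k/2\rfloor$ for $k\ge4$.

Remove the largest small item from every bin other than the reserves, making these bins loose. The removed and left-out items have total size at most $7k\delta<1/(2k)$. Put each of them into the reserve of its side. ∎

## 4 Three bins

Fix a packing into three bins $X_i\cup Y_i$, $i=1,2,3$, with $X_i\subseteq X$ and $Y_i\subseteq Y$. The *class* of an item of $X_i$ is $i$. Name the sides so that $s(X)\ge s(Y)$.

Put $\delta=1/100$ and $C=110$. An item is *small* if its size is at most $\delta$, and *large* otherwise. It is *dust* if its size is below $n^{-3}$. Let $p_i$ be the total size of the small items in $X_i$, and let $q_i=s(Y_i)$.

### 4.1 Reduction to two types of instances

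**Lemma 12.** *Either there is a tame packing into four bins, or, after renumbering the bins, the instance has one of the following types.*

**Type I.** *For $i=1,2$ we have $s(X_i)\ge1-n^{-2}$ and $p_i\ge q_i$. Moreover, the set $X_3^*$ of non-dust items of $X_3$ consists of at most $C$ items together with all non-dust items of $X$ up to some size.*

**Type II.** *We have $s(Y)<6\delta$, and $p_i>s(Y)$ for $i=1,2,3$.*

*Proof.* Suppose that there is no tame packing into four bins. Large items are special in all the packings below.

*Case 1: $s(Y)>7/5$.* Then $s(Y)\le3/2$ and $s(X)<8/5$. If the large items of a side fit into two bins, its small items can be added greedily, and one of the two bins is loose. This applies to $Y$, so it cannot apply to $X$.

Hence the large items of $X$ have total size above $3/2$, and any two of the sets $X_i$ have total size above $1$. It follows that $p_1+p_2+p_3<1/10$ and $2/5<s(X_1)<3/5$. Move $Y_1$ to a fourth bin and all small items of $X$ to bin 1. Move the largest small item of $Y_2$, if any, to the fourth bin. Bins 2 and 4 are loose, so the packing is tame, a contradiction.

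*Case 2: $1<s(Y)\le7/5$.* Let $q_3$ be the largest $q_i$. Put $Y_1\cup Y_2$, of size at most $14/15$, into a fourth bin, which is loose. Bin 3 keeps $Y_3$ and a set $K$ of special items: the large items of $X_3$ and its two largest small items, as far as they exist. Move each other item of $X_3$ to bin 1 if it fits, and to bin 2 otherwise.

Since $s(X)<2$, the final free spaces of bins 1 and 2 satisfy $f_1+f_2>s(K)$. Let $t$ be the size of the second largest small item of $X_3$. If bin 2 receives an item, then $f_1<t$, and therefore $f_2>t$. So the packing is feasible.

Neither bin 1 nor bin 2 is loose, so $f_1,f_2<\eta$ and $s(K)<2\eta$. Thus $X_3$ consists of dust, and $s(X_i)\ge1-\eta-2n\eta\ge1-n^{-2}$ for $i=1,2$.

Suppose that $p_2<q_2$, and let $a$ be the total size moved to bin 2. If $a\le q_2/2$, then $f_2\ge q_2/2$ and the ordinary load is at most $3q_2/2$. Otherwise $f_2>t\ge a/n$ and the ordinary load is at most $3a$. Either way bin 2 is loose, a contradiction. Exchanging bins 1 and 2 gives $p_1\ge q_1$, so the instance has type I.

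*Case 3: $s(Y)\le1$.* Put $Y$ into the fourth bin, and let $f_i=1-s(X_i)\ge q_i$. However we rearrange $X$ in the first three bins, at most one of them is loose.

If some $f_i\ge2\delta$, moving the largest small item of another bin to bin $i$ makes both loose. Hence all $f_i<2\delta$ and $s(Y)<6\delta$. If all $p_i>s(Y)$, the instance has type II.

Otherwise, note that a bin with $p_i<q_i$ is loose, so there is at most one such bin. We can thus number the bins so that $p_3\le s(Y)$, $p_1\ge q_1$ and $p_2\ge q_2$. Let $f=\max_i f_i$. Then $p_3\le3f$, so at most six small items of $X_3$ are larger than $f/2$.

If $f=f_3$, then bin 3 is loose, and it stays loose after receiving an item of size at most $f/2$. Hence $f_1,f_2<\eta$, and no item of $X_1\cup X_2$ has size in $[\eta,f/2]$. This is type I.

If instead $f=f_1$, say, declare those at most six items special. Move the largest other small item of $X_3$, if any, to bin 1. Now bin 3 is loose, so bin 1 is not, and $f<2\eta$. Then $p_3<6\eta$ and all small items of $X_3$ are dust. Again we have type I. ∎

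### 4.2 Instances of type I

**Lemma 13.** *An instance of type I can be packed into four bins in time $n^{O(\log n)}$.*

*Proof.* Guess $X_3^*$. This determines the set $X^\circ$ of non-dust items of $X_1\cup X_2$. Guess the classes of the large items. Dust has total size below $n^{-2}$, and $q_1,q_2\le n^{-2}$. We use the following fact twice.

$(\ast)$ *It suffices to know sets $K_i\subseteq X_i$, $i=1,2$, with $s(X_i\setminus K_i)\ge q_i$ and $s(X\setminus(K_1\cup K_2\cup X_3^*))\le1$.*

Indeed, put $K_1,K_2,X_3^*$ into three bins and the rest of $X$ into the fourth. Allow an item of $Y$ in any of the first three bins in which it has no neighbor. The assignment $(Y_1,Y_2,Y_3)$ satisfies the hypothesis of Lemma 4 with $\theta=1$.

Suppose that $p_2<4n^{-2}$. Let $K_i$ consist of the large items of $X_i$. If $p_1>1/2$, guess the largest small item of $X_1$, whose size exceeds $1/(2n)$, and add it to $K_1$. Then $(\ast)$ applies. By symmetry, we assume from now on that $p_1,p_2\ge4n^{-2}$.

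*Step 1: eliminating large neighborhoods.* Put $\kappa=\delta/72$. The neighbors in $X^\circ$ of any $y\in Y_1\cup Y_2$ all have the same class. As long as some such $y$ has neighbors in $X^\circ$ of unknown class and total size above $\kappa$, guess $y$ and that class. This happens at most $2/\kappa$ times. Let $U\subseteq X^\circ$ be the set of items whose class is still unknown.

Let $W$ consist of all $y\in Y$ with $s(N(y)\cap U)>\kappa$ or $s(y)>n^{-2}$. Then $W\subseteq Y_3$. Put $X_3^*\cup W$ into bin 3, and let $c_0$ be its free space.

For $y\in Y'=Y\setminus W$, define the *cost* $c(y)=s(y)/c_0$ if $c_0>0$ and $y$ has no neighbor in $X_3^*$, and $c(y)=1$ otherwise. Then $c(Y_3\cap Y')\le1$, and every set of cost less than $1$ can be added to bin 3.

*Step 2: a flow for each item.* For $x\in U$, form a network with the following arcs:

- from the source to each $y\in N(x)\cap Y'$, with capacity $c(y)$;
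- from each such $y$ to its neighbors in $X^\circ$, with infinite capacity;
- from each $u\in X^\circ$ to the sink, with capacity $s(u)/\delta$.

Let $F$ be the set of items $x\in U$ whose maximum flow is less than $1/2$. For $x\in F$, a minimum cut gives sets $W_x\subseteq Y'$ and $R_x\subseteq X^\circ$ with $c(W_x)<1/2$ and $s(R_x)<\delta/2$, such that
$$N(y)\cap X^\circ\subseteq R_x\quad\text{for all }y\in(N(x)\cap Y')\setminus W_x.\tag{1}$$
For $x\in U\setminus F$, fix a flow of value $1/2$. Let $\nu_x(y)$ and $\pi_x(u)$ be the amounts passing through $y$ and $u$.

*Step 3: finding the classes outside $F$.* Sample $O(\log n)$ items of $X^\circ$ independently, with probability proportional to size. Estimate $\pi_x(X_1)$ by the sample average of $s(X^\circ)\pi_x(u)\mathbf 1[u\in X_1]/s(u)$, a quantity in $[0,2/\delta]$. By Hoeffding's inequality, some sample makes all these estimates accurate to within $1/12$. Guess such a sample and its classes.

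Predict class 1 for $x$ if its estimate is at least $1/4$, and class 2 otherwise. The predicted class receives at least $1/6$ of the flow. If the prediction is wrong, this flow passes through items with neighbors in both $X_1$ and $X_2$. In that case $\nu_x(Y_3)\ge1/6$.

To remove the errors, start with $g=0$ on $Y'$. As long as some wrongly predicted $x$ has $g(N(x))<1/12$, guess $x$ and replace $g$ by the pointwise maximum of $g$ and $\nu_x$. Each step raises $g(Y_3)$ by more than $1/12$, and $g\le c$ throughout. So there are at most twelve steps, and $g(Y')\le6$.

All wrong predictions now lie in $J=\{x\in U:g(N(x))\ge1/12\}$. Moreover,
$$s(J)\le12\sum_{y\in Y'}g(y)\,s(N(y)\cap U)\le72\kappa=\delta .$$
We therefore know the class of every item of $X^\circ\setminus(F\cup J)$. Let $K_i$ be the set of these items of class $i$.

*Step 4: packing.* Suppose that $s(F)\le1/4$. Remove small items from each $K_i$ until their total size reaches $\delta$ or none remain. Then $s(X_i\setminus K_i)\ge\min\{\delta,p_i\}\ge q_i$. The rest of $X$ has size at most $1/4+5\delta+n^{-2}$, so $(\ast)$ applies.

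Otherwise, by symmetry, $s(F\cap X_1)>1/8$. Let $D$ consist of the two largest items of $F$, and let $\sigma$ be the smaller of their sizes. Then $\sigma\ge(1/4-\delta)/n\ge5n^{-2}$. Put $R=\bigcup_{x\in D}R_x$ and $V=(K_2\cup F)\setminus(D\cup R)$. We have
$$s(V)\ge1-2n^{-2}+1/8-4\delta>1 .$$
The large items of $V$ have total size at most $1-p_2\le1-4n^{-2}$, and $s(F\cap V)\ge\delta$. Lemma 7 with $\beta=\delta$ gives $B\subseteq V$ with $1-4n^{-2}-\sigma<s(B)\le1-4n^{-2}$.

Add $\bigcup_{x\in D}W_x$ to bin 3. Then add further items of $Y'$ with no neighbor in $X_3^*$, as long as one fits. If all of them fit, only items of $Y_1\cup Y_2$ remain. Otherwise bin 3 has free space below $n^{-2}$. In both cases the remaining items of $Y$ have total size at most $3n^{-2}$.

Pack those with no neighbor in $D$ together with $D$. By (1), the others have no neighbor in $B$, and we pack them with $B$. The rest of $X$ has size at most
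$$2+n^{-2}-2\sigma-(1-4n^{-2}-\sigma)\le1$$
and forms the fourth bin.

Apart from the sample, only constantly many items were guessed, which gives the running time. ∎

### 4.3 Learning the classes

A *fractional matching* $M$ gives nonnegative weights to pairs of items of $X$, with total weight at most $s(u)$ at each item $u$. An item is *saturated* if equality holds. We write $|M|$ for the total weight. An *embedding* $w$ assigns a rational vector $w_u$ to each $u\in X$. For an embedding $w$ and a set $S\subseteq X$, put
$$M[w]=\sum_{\{u,v\}}M(uv)\,\|w_u-w_v\|^2,\qquad M[S]=\sum_{u\in S,\;v\notin S}M(uv).$$

The next lemma finds embeddings that imitate the three classes on a family of tests. The tests may depend on the embeddings themselves.

**Lemma 14.** *Let $\mathcal T$ be a polynomial-time procedure that maps a triple $w=(w^1,w^2,w^3)$ of embeddings to $n^{O(1)}$ fractional matchings, and let $\varepsilon\in(0,1)$. In time $n^{O(\varepsilon^{-2}\log n)}$ we can list triples, one of which satisfies*
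$$|M[w^j]-M[X_j]|\le\varepsilon\quad\text{for all }M\in\mathcal T(w)\text{ and }j=1,2,3 .$$

*Proof.* We use one coordinate for each item of $X$ and one extra coordinate. Let $\psi_j$ have entry $\sqrt{s(u)}$ for $u\in X_j$ and zero for the other items. Choose its extra entry so that it is a unit vector.

Define the symmetric matrix $A_M$ by
$$z^TA_Mz=\sum_{\{u,v\}}M(uv)\Big(\frac{z_u}{\sqrt{s(u)}}-\frac{z_v}{\sqrt{s(v)}}\Big)^2 .$$
Then $0\preceq A_M\preceq2I$ and $\psi_j^TA_M\psi_j=M[X_j]$.

Maintain symmetric matrices $B_1,B_2,B_3$, initially zero, and put $\rho_j=e^{B_j}/\operatorname{tr}e^{B_j}$. Let $w^j_u$ be a rational approximation of column $u$ of $\rho_j^{1/2}$, divided by $\sqrt{s(u)}$. Polynomially many bits of precision ensure that $|M[w^j]-\operatorname{tr}(A_M\rho_j)|\le\varepsilon/2$ for every fractional matching $M$.

Suppose that the current triple fails for $M$ and $j$. Then one of the matrices $A=\pm A_M$ satisfies $\psi_j^TA\psi_j-\operatorname{tr}(A\rho_j)>\varepsilon/2$. Guess $M$, $j$ and the sign, and add $\theta A$ to $B_j$, where $\theta=\varepsilon/16$.

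Consider the potential $\Phi_j=\ln\operatorname{tr}e^{B_j}-\psi_j^TB_j\psi_j$. It is nonnegative and initially at most $\ln(n+1)$. We use the Golden–Thompson inequality $\operatorname{tr}e^{B+\theta A}\le\operatorname{tr}(e^Be^{\theta A})$ and the bound $e^{\theta A}\preceq I+\theta A+4\theta^2I$. They show that the update changes $\Phi_j$ by at most
$$\theta\operatorname{tr}(A\rho_j)+4\theta^2-\theta\,\psi_j^TA\psi_j\le-\varepsilon^2/64 .$$
So there are at most $192\,\varepsilon^{-2}\ln(n+1)$ updates, each with $n^{O(1)}$ choices. List all triples in the resulting search tree. ∎

For $\gamma\in(0,1)$, put $\ell=\lceil2\gamma^{-1}\ln(3n/\gamma)\rceil$ and $\lambda(\gamma)=\gamma/(5\ell)$.

**Lemma 15.** *Let $w$ be an embedding, and let $H$ be a graph on a subset of $X$ whose edges have length at most $\lambda(\gamma)$ in $w$. In polynomial time we can delete vertices of total size at most $4\gamma$, partition the others into* pieces *with no edges between them, and compute a fractional matching $M$ with the following property. Every $S\subseteq X$ with $|M[w]-M[S]|\le\gamma/4$ satisfies*
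$$\sum_{\text{pieces }P}\min\{s(P\cap S),\,s(P\setminus S)\}\le\gamma.\tag{2}$$

*Proof.* Delete all vertices of size below $\gamma/n$. Repeatedly grow a breadth-first ball in the remaining graph until the next layer has at most $\gamma$ times the size of the ball. Make the ball a piece and delete that layer. Since $s(X)\le3$, the total size deleted is at most $4\gamma$, and every radius is at most $\ell$.

For distinct $u,v$ in the same piece $P$, put $M(uv)=s(u)s(v)/s(P)$. This is a fractional matching, and $M[w]\le\frac32(2\ell\lambda(\gamma))^2\le\gamma/4$. Hence
$$\sum_P\frac{s(P\cap S)\,s(P\setminus S)}{s(P)}=M[S]\le\frac\gamma2 .$$
Each summand is at least half of the corresponding minimum in (2). ∎

### 4.4 Instances of type II

We repeatedly use the fact that no item of $Y$ has neighbors in all three classes. Put
$$\gamma_0=\delta/10,\qquad\lambda_0=\lambda(\gamma_0),\qquad\alpha=\gamma_0\lambda_0^2/6=\Theta(1/\log^2n).$$
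We first show that it suffices to know one class approximately.

**Lemma 16.** *Given an instance of type II and a set $Z\subseteq X$ with $s(Z\triangle X_i)\le\alpha$ for some $i$, we can find a packing into four bins in time $n^{O(\log^5n)}$.*

*Proof.* Let $i=3$. We define two tests from an embedding $w^1$.

Call a triple $(a,u,v)$ *long* if $a\in Z$, $u,v\in X\setminus Z$, the three items have a common neighbor, and $\|w^1_u-w^1_v\|>\lambda_0$. Greedily assign weights to the long triples, with total weight at most $s(u)$ at each item $u$, until every long triple contains a saturated item. Let $T$ be the set of saturated items. The first test $M$ is the fractional matching that these weights induce on the pairs $uv$.

Put $Z_3=Z\setminus T$. Let $H$ be the graph on $X\setminus(Z\cup T)$ in which $u$ and $v$ are adjacent if some item of $Y$ is adjacent to $u$, to $v$ and to an item of $Z_3$. Its edges have length at most $\lambda_0$. Apply Lemma 15 with $\gamma_0$. The resulting matching is the second test.

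Guess a triple of embeddings as in Lemma 14, with $\varepsilon=\alpha$. Consider a long triple with $u\in X_1$ and $v\notin X_1$. Either $v\in X_3\setminus Z$, or $v\in X_2$ and therefore $a\in Z\setminus X_3$. Hence $M[X_1]\le\alpha$, and so $\lambda_0^2|M|\le M[w^1]\le2\alpha$. It follows that $s(T)\le3|M|\le\gamma_0$.

Altogether, items of total size at most $5\gamma_0<\delta$ have been deleted, and (2) holds for $S=X_1$ with $\gamma_0$. Separate the pieces in which $X_1$ has at least half of the size from the others. This gives two groups of size at most $1+\gamma_0+\alpha$ each. As all errors are smaller than $\delta$, these groups contain exactly the large items of $X_1$ and of $X_2$, respectively, and $Z_3$ contains exactly those of $X_3$.

Guess the classes of the large items and fix the groups of their pieces accordingly. Lemma 4, applied to the pieces, then finds groups $Z_1,Z_2$ of size at most $1+\delta$ with the same large items.

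Remove small items from each $Z_i$ until $s(Z_i)\le1-s(Y)$. This is possible because $p_i>s(Y)$, and it removes at most $8\delta$ from each set. All removed and deleted items fit into a fourth bin.

If $y\in Y$ has a neighbor in $Z_3$, its neighbors in $Z_1\cup Z_2$ lie in a single piece. Thus every $y$ has no neighbor in one of $Z_1,Z_2,Z_3$, and we pack it there. ∎

**Lemma 17.** *An instance of type II can be packed into four bins in time $n^{(\log n)^{O(1)}}$.*

*Proof.* Put
$$\beta=\alpha^2/1000,\qquad\gamma=\beta/20,\qquad\lambda=\lambda(\gamma),\qquad\varepsilon=\gamma\lambda^2/12 .$$
The reciprocals of these numbers are polylogarithmic in $n$.

For $x\in X$, let $L_x$ be the graph on $X$ in which $u$ and $v$ are adjacent if $x,u,v$ have a common neighbor. If $x\in X_i$ and $\{i,j,l\}=\{1,2,3\}$, then $L_x$ has no edge between $X_j$ and $X_l$. Every fractional matching $M$ in $L_x$ therefore satisfies
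$$M[X_i]=M[X_j]+M[X_l].\tag{3}$$

*Step 1: the tests.* Given a triple $w$, greedily compute a maximal fractional matching $M^j_x$ on the edges of $L_x$ that are longer than $\lambda$ in $w^j$. Each such edge has a saturated end, and the saturated items have total size at most $2|M^j_x|$. The first family of tests consists of the matchings $M_x=(M_x^1+M_x^2+M_x^3)/3$.

For each $j$ and each set $D$ of six items of $X$, take the graph $\bigcup_{x\in D}L_x$. Delete $D$ and all items saturated by some $M_x^j$ with $x\in D$. The remaining edges have length at most $\lambda$ in $w^j$. Apply Lemma 15 with $\gamma$, and include its matching among the tests.

Guess a triple $w$ as in Lemma 14.

*Step 2: decoding.* Call $x$ *$j$-quiet* if $|M^j_x|\le\gamma$. Suppose that $x\in X_i$ is not $j$-quiet for any $j$. Then $M_x[w^j]>\gamma\lambda^2/3=4\varepsilon$, and so $M_x[X_j]>3\varepsilon$, for all $j$. By (3), $M_x[w^i]>M_x[w^j]+\varepsilon$ for both $j\ne i$. The largest of the three values $M_x[w^j]$ thus reveals the class of $x$.

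Call an item *heavy* if it is larger than $\beta$. Guess the classes of the at most $3/\beta$ heavy items. Among the other items that are quiet for some $j$, guess the classes of the sixteen largest, or of all if there are fewer. Let $F$ be the set of remaining quiet items. We now know the class of every item of $X\setminus F$.

If $s(F\cap X_i)\le\alpha$ for some $i$, apply Lemma 16 to $X_i\setminus F$. So assume that
$$s(F\cap X_i)>\alpha\quad\text{for }i=1,2,3.\tag{4}$$
Let $\sigma\le\beta$ be the least size among the sixteen items. No item of $F$ is larger than $\sigma$.

Suppose that $s(X)\le3-2\sigma$. Put the sets $X_i\setminus F$ into three bins and add the items of $F$ greedily. When an item $u$ is added, the total free space is at least $2\sigma+s(u)\ge3s(u)$, so $u$ fits. The fourth bin takes $Y$. Hence we may assume that
$$s(X)>3-2\sigma,\qquad s(Y)<2\sigma,\qquad s(X_i)>1-2\sigma\ \text{ for all }i.\tag{5}$$

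*Step 3: the pieces.* Six of the sixteen items are $j$-quiet for the same $j$, say $j=3$. Let $D$ be this set, and consider the pieces computed for $D$ and $j$ in Step 1. They satisfy (2) for $S=X_3$. The items deleted besides $D$ have total size at most $12\gamma+4\gamma$.

Call an item *misplaced* if it was deleted, or if it lies in the part of its piece counted in (2), with ties resolved arbitrarily. Misplaced items have total size at most $6\beta+17\gamma<7\beta$. None is heavy, since $17\gamma<\beta$.

Let $P^0$ be the union of the pieces of size at most $\beta$. For each of the at most $3/\beta$ other pieces, guess whether its majority lies in $X_3$. Let $P^+$ be the union of those for which it does, and $P^-$ the union of the rest. The heavy items of $X_3$ lie in $P^+$, and the other heavy items lie in $P^-$. Also $s(P^+)\le1+\gamma$.

The set $Z=P^+\cup P^0$ satisfies $s(X_3\setminus Z)<7\beta$. If $s(Z)\le1+\alpha/2$, then (5) gives $s(Z\triangle X_3)\le\alpha/2+16\beta\le\alpha$, and Lemma 16 applies. So assume that $s(Z)>1+\alpha/2$.

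*Step 4: two groups of pieces.* We find disjoint unions $E^+,E^-$ of pieces in $P^0$, each of size at most $\alpha/40$, such that
$$s(F\cap(P^+\cup E^+))\ge\beta\quad\text{and}\quad s(F\cap(P^-\cup E^-))\ge\beta .$$
If $s(F\cap P^0)\le\alpha/2$, empty sets suffice. Indeed, by (4), both $F\cap P^+$ and $F\cap P^-$ then have size at least $\alpha/2-7\beta\ge\beta$.

Otherwise, consider the pieces in $P^0$ in which $F$ makes up at least an $\alpha/12$ fraction of the size. They contain items of $F$ of total size more than $\alpha/2-3\cdot\alpha/12\ge4\beta$. Greedily choose two disjoint collections of these pieces, each meeting $F$ in size between $\beta$ and $2\beta$. Each collection has size at most $24\beta/\alpha\le\alpha/40$.

Start with $V^+=P^+\cup E^+$, and add pieces from $P^0\setminus E^-$ until $s(V^+)\ge1$. This is possible because $s(Z\setminus E^-)>1$, and it leaves $s(V^+)\le1+\alpha/20$.

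By (5), the other pieces have total size at least $3-9\beta-(1+\alpha/20)\ge2-\alpha$. By (4), the heavy items of each class have total size at most $1-\alpha$. Let $V^-$ be the union of these other pieces without the heavy items of $X_1$. Then $s(V^-)\ge1$, and its heavy items are those of $X_2$.

*Step 5: packing.* Lemma 7 with $h=1-2\sigma$ gives sets $B^+\subseteq V^+$ and $B^-\subseteq V^-$ with sizes in $(1-3\sigma,1-2\sigma]$. Use $B^+$, $B^-$ and $D$ to start three bins. The rest of $X$ has size at most
$$3-6\sigma-2(1-3\sigma)=1$$
and forms the fourth bin.

Pack every item of $Y$ with no neighbor in $D$ together with $D$. If $y$ has a neighbor $x\in D$, its neighbors form a clique in $L_x$, so they meet at most one piece. Thus $y$ has no neighbor in $B^+$ or none in $B^-$, and we pack it there. All capacities are respected, since $s(Y)<2\sigma$.

There are $n^{(\log n)^{O(1)}}$ choices for $w$ and $2^{O(1/\beta)}$ choices for the other guesses. Together with Lemma 16, this gives the stated running time. ∎

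### 4.5 Proof of Theorem 2

Theorem 3 with $\varepsilon=1/12$ gives the required number of bins once OPT exceeds an absolute constant. Below that constant, guess OPT.

The case $\mathrm{OPT}=1$ is trivial, and $\mathrm{OPT}=2$ is Lemma 10. For $\mathrm{OPT}\ge4$, use Lemmas 11 and 6. This proves part 2. For $\mathrm{OPT}=3$, Lemma 12 shows that one of Lemmas 6, 13 and 17 finds a packing into four bins. This proves part 1.

For part 3, note that each case in the proof of Lemma 12 constructs a simple packing into four bins, whether or not it is tame. If all sizes are multiples of $1/N$, the dynamic program in Lemma 6 can store exact loads. It then needs no loose bins and runs in time polynomial in $n$ and $N$. ∎

## 5 Conclusions

We have shown that 3/2 is the quasi-polynomial approximation threshold of bin packing with bipartite conflicts, assuming that NP has no quasi-polynomial algorithms. In polynomial time, the remaining question is whether the instances of types I and II can be packed into four bins. For type II, one obstacle is the logarithmic radius in Lemma 15, which forces inverse-polylogarithmic accuracy in Lemma 14.

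The best asymptotic ratio also remains open. Unless P = NP, it lies between a constant larger than 1 [6] and the bound 4/3 of Theorem 3.

## References

1. S. Aaronson, X. Chen, E. Hazan, S. Kale, and A. Nayak. Online learning of quantum states. *NeurIPS*, 2018.
2. S. Arora and S. Kale. A combinatorial, primal-dual approach to semidefinite programs. *Journal of the ACM*, 63(2), 2016.
3. N. Bansal, A. Caprara, and M. Sviridenko. A new approximation method for set covering problems, with applications to multidimensional bin packing. *SIAM Journal on Computing*, 39(4), 2009.
4. F. G. S. L. Brandão and A. W. Harrow. Estimating operator norms using covering nets. arXiv:1509.05065, 2015.
5. N. Chiarelli, M. Krnc, M. Milanič, U. Pferschy, N. Pivač, and J. Schauer. Fair allocation of indivisible items with conflict graphs. arXiv:2003.11313, 2020.
6. I. Doron-Arad and H. Shachnai. Approximating bin packing with conflict graphs via maximization techniques. arXiv:2302.10613, 2023.
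7. L. Epstein and A. Levin. On bin packing with conflicts. *SIAM Journal on Optimization*, 19(3), 2008.
8. W. Fernandez de la Vega and G. S. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. *Combinatorica*, 1(4), 1981.
9. L. Fleischer, M. X. Goemans, V. S. Mirrokni, and M. Sviridenko. Tight approximation algorithms for maximum separable assignment problems. *Mathematics of Operations Research*, 36(3), 2011.
10. E. Horowitz and S. Sahni. Exact and approximate algorithms for scheduling nonidentical processors. *Journal of the ACM*, 23(2), 1976.
11. Z. Huang, A. Zhang, G. Dósa, Y. Chen, and C. Xiong. Improved approximation algorithms for bin packing with conflicts. *International Journal of Foundations of Computer Science*, 36(5), 2025.
12. K. Jansen. An approximation scheme for bin packing with conflicts. *Journal of Combinatorial Optimization*, 3(4), 1999.
13. K. Jansen and S. Öhring. Approximation algorithms for time constrained scheduling. *Information and Computation*, 132(2), 1997.
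14. N. Karmarkar and R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. *FOCS*, 1982.
15. I. Kerenidis and R. de Wolf. Exponential lower bound for 2-query locally decodable codes via a quantum argument. *Journal of Computer and System Sciences*, 69(3), 2004.
16. T. Leighton and S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. *Journal of the ACM*, 46(6), 1999.
17. *3-Colorability of graphs of diameter 2 in quasi-polynomial time via PAC list learning.* arXiv:2612.30951, 2026.
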